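# Simple cohomology modules on the incidence variety in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z\subset\mathbb P^d\times(\mathbb P^d)^*$ be the incidence variety in characteristic $p$. Liu and Polo proved that $H^d(Z,\mathcal O(n,-n-d))$ is simple for $d\ge3$ and $p\le n\le 2p-1$. For every $d\geq 3$ and every $p$, we determine all line bundles on $Z$ and all degrees in which the cohomology is simple. We show that every nonzero cohomology module has an explicit simple socle or simple head. We also prove a Frobenius recursion for the modules themselves, where previously only a recursion for characters was known. It gives all composition multiplicities of $H^d(Z,\mathcal O(m,-n-d))$ for $m\ge n$ and $n<p^2$.

## 1. Introduction

### 1.1 Setting

Let $k$ be an algebraically closed field of characteristic $p$. Put $N=d+1\ge3$, $V=k^N$ and $G=\mathrm{GL}(V)$. We write $L(\lambda)$ and $\nabla(\lambda)$ for simple and induced modules, $W^{(i)}$ for Frobenius twists, and $W^\circ$ for the contravariant dual.

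Let $S=k[x_1,\dots,x_N]$, $D$ and $\Lambda$ be the symmetric, divided power and exterior algebras of $V$. The algebra $D$ has a basis $y^{(\alpha)}$, $\alpha\in\mathbb N^N$, and operators $\partial_iy^{(\alpha)}=y^{(\alpha-\mathbf e_i)}$. Put $\omega=\sum x_i\partial_i$ and
$$K(a,b)=\ker\big(\omega:D^a\otimes S^b\to D^{a-1}\otimes S^{b+1}\big),$$
with $K(a,b)=0$ if $a<0$ or $b<0$.

For $m,n\ge0$ let $\mu_{m,n}=\mathcal O_Z(m,-n-d)$. The exact sequence of the hypersurface $Z$ gives isomorphisms of $\mathrm{SL}(V)$-modules
$$H^{d-1}(\mu_{m,n})\cong K(n,m-1),\qquad H^{d}(\mu_{m,n})\cong K(m,n-1)^\circ ,$$
and all other cohomology of $\mu_{m,n}$ vanishes. Up to exchanging $V$ and $V^*$, the cohomology of any other line bundle is zero, a single induced module, or a single Weyl module (see [GR, §1]). The simple Weyl modules in type A are given by Jantzen's criterion [J, II.8.21]. So it suffices to study the modules $K(a,b)$. Those with $a>b$ vanish in characteristic zero.

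### 1.2 Previous results

* Liu and Polo [LP, Prop. 1.3.1] proved that $K(n,n-1)$ is simple for $N\ge4$ and $p\le n\le 2p-1$. They also described $H^*(\mu_{m,n})$ for $n<p$.
* Gao and Raicu [GR] determined when $K(a,b)\neq0$. They found a second family of simple modules, the case $f=g=0$ below.
* For $a>b$ and $p-1\le b\le2p-2$, they identified the character with a truncated Schur polynomial. Walker [W] showed that Carter's condition suffices for such a polynomial to be a simple character. It is also necessary when the number of variables is at least the degree [W, JL]. This settles the case $tq=p$ below when $N\ge a+b$, and part of it for smaller $N$.
* Kyomuhangi, Marangone, Raicu and Reed [KMRR] determined the *characters* of all the $K(a,b)$, recursively and by generating functions. Their method works one torus weight at a time.
* For $N=3$, the socle is simple by Andersen's theorem on $H^1$ [A], and Liu [L] constructed equivariant filtrations.

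Our results concern the $G$-module structure in all dimensions.

### 1.3 New results

For $a,b\ge0$ define $q=p^e$, $t$, $f$ and $g$ by
$$b+1=tq+f,\quad 1\le t<p,\quad 0\le f<q,\qquad g=(t-1)q+(N-1)(q-1)-a .$$
Thus
$$a-b=(N-2)(q-1)-f-g. \tag{1}$$
The Gao–Raicu criterion says that $K(a,b)\ne0$ if and only if $g\ge0$.

Let $\Omega(u)$ be the partition $(p-1,\dots,p-1,u')$ of $u$, with $0\le u'<p-1$. For $j\geq 0$, let $\sigma_j$ be the largest integer that is congruent to $a$ modulo $p^j$ and at most $\min\{a,(N-1)(p^j-1)\}$. Put
$$\nu(a)=\sum_{j\ge0}p^j\,\Omega\big((\sigma_{j+1}-\sigma_j)/p^j\big).$$

**Theorem A.** *If $K(a,b)\neq0$, its socle is the simple module $L(b,\nu(a))$. In particular, every nonzero cohomology module of a line bundle on $Z$ is indecomposable.*

**Theorem B.** *Let $N\ge4$ and $a,b\ge0$.*

1. *If $a\le b$, then $K(a,b)$ is simple if and only if $a<p$ and $\nabla(b,a)$ is simple.*
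2. *If $a>b$, then $K(a,b)$ is simple if and only if the following three conditions hold:*
   * *(B1) $g\ge0$, and either $g<p$ or $tq=p$;*
   * *(B2) $f<p$;*
   * *(B3) $p\nmid a-b-1+j$ for all $1\le j\le\min(f,g)$.*

For the line bundles studied by Liu and Polo, this becomes the following statement.

**Corollary.** *For $d\ge3$, the module $H^d(\mu_{n,n})$ is simple if and only if*

* *$p\le n\le 2p-1$, or*
* *$d=3$, $\ 2p\le n<p^2$, and $n\equiv-1$ or $-2 \pmod p$.*

Our main tool is an equivariant recursion, which involves a second family of modules. Let $\theta_i$ and $\iota_i$ be exterior multiplication and contraction on $\Lambda$. Put
$$M_0=D\otimes S,\quad Q_0=\omega,\quad \ell_0=p,$$
$$M_1=D\otimes S\otimes\Lambda,\quad Q_1=\sum_i(x_i\iota_i+\partial_i\theta_i),\quad \ell_1=2p .$$
Then $Q_1^2=\omega$. For $\varepsilon\in\{0,1\}$ let $K_\varepsilon=\ker Q_\varepsilon$, so that $K_0=\bigoplus K(a,b)$. Split $K_1=K_1^{+}\oplus K_1^{-}$ into its parts of even and odd exterior degree. We give $D^a\otimes S^b\otimes\Lambda^c$ the *degree* $a+b+c$ and the *height* $b-a$. A Frobenius twist multiplies both by $p$.

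Identify $\bar S=S/(x_1^p,\dots,x_N^p)$ with the submodule of $D$ spanned by the $y^{(\alpha)}$ with all $\alpha_i<p$. The operator $Q_\varepsilon$ induces an operator $\bar Q$, with $\bar Q^{\ell_\varepsilon}=0$, on the finite-dimensional module
$$A_0=\bar S\otimes\bar S,\qquad\text{respectively}\qquad A_1=\bar S\otimes\bar S\otimes\Lambda .$$
Define
$$X_\varepsilon=\operatorname{im}\bar Q^{\ell_\varepsilon-1},\qquad H^+_\varepsilon=\ker\bar Q/\operatorname{im}\bar Q^{\ell_\varepsilon-1},\qquad H^-_\varepsilon=\ker\bar Q^{\ell_\varepsilon-1}/\operatorname{im}\bar Q,$$
where the heights in $H_\varepsilon^-$ are raised by $p-2+\varepsilon$. Let $Y_\varepsilon^\pm\subset H_\varepsilon^\pm$ be the sum of the weight spaces whose weights have all entries less than $p$.

**Theorem C.** *The spaces $Y^\pm_\varepsilon$ are submodules, and their weights have entries at most $p-2+\varepsilon$. Each $K_\varepsilon$ has a $G$-stable filtration with an exact sequence of $G$-modules, compatible with degree and height,*
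$$0\to X_\varepsilon\otimes K_0^{(1)}\to\operatorname{gr}K_\varepsilon\to \big(Y_\varepsilon^+\otimes (K_1^{+})^{(1)}\big)\oplus \big(Y_\varepsilon^-\otimes (K_1^{-})^{(1)}\big)\to0 .$$

By iteration, every $K(a,b)$ has a filtration with quotients $W_0\otimes W_1^{(1)}\otimes W_2^{(2)}\otimes\cdots$. Each $W_i$ is a homogeneous component of one of the six finite-dimensional modules $X_\varepsilon$, $Y^\pm_\varepsilon$.

We turn to composition factors. A partition is *restricted* if $\lambda_i-\lambda_{i+1}<p$ for all $i\ge1$. Every partition is uniquely $\lambda^0+p\mu$, with $\lambda^0$ restricted and $\mu$ a partition. Call $(u,v)$ *admissible* if $v\geq 0$ and $v+p-1\le u\le N(p-1)$, and put
$$\kappa(u,v)=\Omega(u)+\Omega(v).$$
For $h\ge p-1$ write $h+1=\sum_{i=0}^sc_ip^i$ in base $p$, with $c_s\ne0$. Define integers $\tau(h,j)\ge0$ by
$$\sum_j\tau(h,j)z^j=\frac{z^{c_sp^s}-z^{-c_sp^s}}{z^p-z^{-p}}\prod_{i<s,\ c_i\ne0}\big(z^{c_ip^i}+z^{-c_ip^i}\big).\tag{2}$$

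**Theorem D.**

1. *If $a>b$ and $b\le p^2-2$, then in the Grothendieck group*
$$[K(a,b)]=\sum\tau\big(u-v,\ b-a+1-p(b'-a'+1)\big)\,\big[L(\kappa(u,v)+p(b',a'))\big].$$
*The sum is over admissible $(u,v)$ and $0\le a'\le b'\le p-2$ with $u+v+p(a'+b')=a+b$. The simple modules in it are pairwise non-isomorphic.*
2. *Let $a,b$ be arbitrary, and let $\lambda^0+p\mu$ have size $a+b$, with $\lambda_1^0\ge p-1$. Then $[K(a,b):L(\lambda^0+p\mu)]$ is zero unless $\lambda^0=\kappa(u,v)$ for an admissible pair. In that case it equals*
$$\sum_{a'+b'=|\mu|}\tau\big(u-v,\ b-a+1-p(b'-a'+1)\big)\,[K(a',b'):L(\mu)].$$

For example, let $p=3$ and $d\ge5$. Then $H^d(\mu_{6,6})$ has head $L(5,2,2,2)$. Its other composition factors are $L(5,5,1)$, $L(4,3,2,2)$ and two copies of $L(2^5,1)$.

We do not determine all composition multiplicities outside the range of Theorem D(1).

## 2. The socle

Put $r=N-1$ and $V'=\langle x_2,\dots,x_N\rangle$. We use two known results.

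**Levi restriction** [J, II.2.11]. The sum of the weight spaces of $L(\lambda)$ with first entry $\lambda_1$ is the simple $\mathrm{GL}_{N-1}$-module $L(\lambda_2,\dots,\lambda_N)$. The sum of those with last entry $\lambda_N$ is $L(\lambda_1,\dots,\lambda_{N-1})$.

**Doty's theorem** [Do]. Put $s_j(\alpha)=\sum_i(\alpha_i\bmod p^j)$, and call $(s_j(\alpha))_j$ the *pattern* of $\alpha$. Every submodule of $S^aV'$ is spanned by monomials. The submodule generated by $x^\alpha$ is spanned by the $x^\beta$ with $s_j(\beta)\le s_j(\alpha)$ for all $j$.

In particular, all weights of a composition factor have the same pattern. Comparing values of $s_1$ gives:

$(*)$ If $r\ge3$ and $a\ge p$, then $(a-p,p-1,1,0,\dots,0)$ is not a weight of $L(a)\subset S^aV'$.

**Lemma 2.1.** *The socle of $D^aV'$ is $L(\nu(a))$.*

*Proof.* Put $l_j=(\sigma_{j+1}-\sigma_j)/p^j$. We check that $0\le l_j\le r(p-1)$.

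If $\sigma_{j+1}=a$, then $l_j\geq 0$. Otherwise
$$\sigma_{j+1}>r(p^{j+1}-1)-p^{j+1}\ge r(p^j-1)\ge\sigma_j.$$
If $\sigma_j=a$, then $l_j=0$. Otherwise $\sigma_j>r(p^j-1)-p^j$, which gives $l_j<r(p-1)+1$.

Thus $\nu(a)$ is a weight of $S^aV'$ with pattern $(\sigma_j)$. It is the highest weight with this pattern. Every weight $\alpha$ satisfies $s_j(\alpha)\le\sigma_j$ for all $j$. By Doty's theorem, $S^aV'$ has simple head $L(\nu(a))$. Now dualize. ∎

**Lemma 2.2.** *The weights of $K(a,b)$ have entries at most $b$. The sum of the weight spaces with first entry $b$ is isomorphic, as a $\mathrm{GL}(V')$-module, to the submodule $J\subset D^aV'$ spanned by the $y^{(\alpha)}$ such that*
$$\sum_i\lfloor\alpha_i/p^j\rfloor<\lfloor (b+1)/p^j\rfloor\quad\text{for some }j\ge0.\tag{3}$$

*Proof.* An element of $D^a\otimes S^b$ whose weights have first entry $c$ has the form
$$u=\sum_{i=0}^cy_1^{(i)}x_1^{c-i}u_i,\qquad u_i\in D^{a-i}V'\otimes S^{b-c+i}V'.$$
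Put $\omega'=\omega-x_1\partial_1$. The equation $\omega u=0$ says that $u_i=(-\omega')^iu_0$ for all $i$ and that $\omega'^{\,c+1}u_0=0$. If $c>b$, then $u_0=0$ and so $u=0$. If $c=b$, the solutions correspond to the kernel of $\omega'^{\,b+1}$ on $D^aV'$.

Write $b+1=\sum n_jp^j$ in base $p$. Then
$$\omega'^{\,b+1}=\prod_j\Big(\sum_{i\geq 2} x_i^{p^j}\partial_i^{p^j}\Big)^{n_j}.$$
The monomial $x^\gamma\partial^\gamma$ occurs here exactly when $\gamma$ is obtained by adding, for each $j$, $n_j$ vectors of the form $p^j\mathbf e_i$. So $y^{(\alpha)}$ lies outside the kernel exactly when such a $\gamma$ satisfies $\gamma\le\alpha$ entrywise.

The existence of $\gamma$ implies that (3) fails. Conversely, if (3) fails, we can subtract the required vectors from $\alpha$ one at a time, starting with the largest $j$. This works because subtracting $p^l\mathbf e_i$ with $l\ge j$ lowers the left side of (3) by exactly $p^{l-j}$. ∎

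**Proof of Theorem A.** View a nonzero $u\in K(a,b)$ as a polynomial map $V^*\to D^a$. Some $G$-translate of $u$ is nonzero at $(1,0,\dots,0)$, so it involves a monomial $y^{(\alpha)}x_1^b$. By Lemma 2.2, every simple submodule $L(\lambda)\subset K(a,b)$ therefore has $\lambda_1=b$.

By Levi restriction, $L(\lambda)$ meets $J$ in a copy of $L(\lambda_2,\dots,\lambda_N)$. By Lemma 2.1, this copy is the socle $L(\nu(a))$ of $D^aV'$. So any two simple submodules intersect nontrivially, and hence coincide. ∎

The same argument shows that $K(a,b)\ne0$ if and only if $J\neq 0$, which recovers the Gao–Raicu criterion. If $g\ge0$, any $\alpha\le(tq-1,q-1,\dots,q-1)$ of size $a$ satisfies (3) with $p^j=q$. Conversely, (3) implies $p^j\le q$ and
$$a\le (t+1)q-2p^j+r(p^j-1)\le(t-1)q+r(q-1).$$
Thus
$$K(a,b)\ne0\iff g\geq 0\iff a\le tq-1+(N-2)(q-1).\tag{4}$$
In particular,
$$K(a,b)=0\quad\text{if } a>b \text{ and } b\le p-2.\tag{5}$$

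## 3. Proof of Theorem C

As in [KMRR], we start from the fact that $\omega^p$ is a Frobenius twist of $\omega$. We regard $(Q_\varepsilon,Q_\varepsilon^{\ell_\varepsilon-1})$ as a matrix factorization of this quadratic form. The normal form in Steps 2 and 3 is that of Buchweitz, Eisenbud and Herzog [BEH]. Langer [La] and Achinger [Ac] used it for Frobenius push-forwards on quadrics. We include a proof valid in every characteristic, and then show that the resulting exact sequence is equivariant.

We drop the index $\varepsilon$ from $M,A,Q,\ell,X,H^\pm,Y^\pm$.

**Step 1: the filtration.** Let $M'=M_0^{(1)}$. The ring $\mathcal R=k[\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_N]$ acts faithfully on $M'$, with $\xi_i$ and $\eta_i$ acting as the twists of $x_i$ and $\partial_i$. Let $\mathcal R_j$ be the space of forms of order $j$ in these variables. The kernel of $w=\sum\xi_i\eta_i$ on $M'$ is $K_0^{(1)}$.

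Identify $M$ with $A\otimes M'$ as a vector space by
$$y^{(\alpha_0+p\alpha_1)}x^{\beta_0+p\beta_1}\longmapsto y^{(\alpha_0)}x^{\beta_0}\otimes y^{(\alpha_1)}x^{\beta_1}.$$
Here $\alpha_0$ and $\beta_0$ have entries less than $p$, and any exterior factor is placed in $A$. Call $|\beta_1|-|\alpha_1|$ the *level* of this monomial. Let $F^j$ be the span of the monomials of level at least $j$.

This is the tensor product of the filtration of $S$ by powers of $(x_1^p,\dots,x_N^p)$ and the dual filtration of $D$. It is therefore $G$-stable, and $\operatorname{gr}M=A\otimes M'$ as $G$-modules.

Under our identification, $x_i$ and $\partial_i$ lie in $\operatorname{End}(A)\otimes\mathcal R$, with $x_i^p=\xi_i$ and $\partial_i^p=\eta_i$. Hence $Q\in\operatorname{End}(A)\otimes\mathcal R$, its constant term is $\bar Q$, and $Q^\ell=w$.

Let $E=A\oplus A$, with the first summand even and the second odd. Raise the heights in the odd summand by $p-2+\varepsilon$. On $E\otimes M'=M\oplus M$ define
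$$\delta(u,v)=(Q^{\ell-1}v,\,Qu).$$
This odd operator commutes with the action of $G$ on $M\oplus M$. It preserves degree, raises height by $p$, and satisfies $\delta^2=w$. The even part of its kernel is $K_\varepsilon$.

Let $\delta_0\in\operatorname{End}(E)$ be the constant term of $\delta$. Then $\delta_0^2=0$. The even part of $B=\operatorname{im}\delta_0$ is $X$, and the homology of $\delta_0$ is $H=H^+\oplus H^-$.

Choose a vector space splitting $E=B\oplus H\oplus C$ with $B\oplus H=\ker\delta_0$. This choice and all later ones are made homogeneous for parity, degree and height. Let $\hat{\mathcal R}$ be the completion of $\mathcal R$ at the origin, with maximal ideal $\mathfrak m$.

**Step 2: splitting off $B\oplus C$.** Let $\pi:E\otimes\hat{\mathcal R}\to B\otimes\hat{\mathcal R}$ be the projection. Define
$$\psi:(C\otimes\hat{\mathcal R})^2\to E\otimes\hat{\mathcal R},\qquad \psi(c,c')=c+\delta c'.$$
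The composite $(\pi,\pi\delta)\circ\psi$ is invertible modulo $\mathfrak m$, hence invertible. So
$$E\otimes\hat{\mathcal R}=\operatorname{im}\psi\oplus\ker(\pi,\pi\delta).$$
Both summands are $\delta$-stable, because $\delta^2=w$. The second reduces to $H$ modulo $\mathfrak m$.

After conjugating by an even automorphism congruent to $1$ modulo $\mathfrak m$, we may therefore assume that $\delta$ is the direct sum of two operators:

* on $(B\oplus C)\otimes\hat{\mathcal R}$, the operator given by $c\mapsto\delta_0c\mapsto wc$ for $c\in C$;
* on $H\otimes\hat{\mathcal R}$, an operator with zero constant term.

**Step 3: linearizing the second operator.** Write its linear term as
$$\delta_H=\sum_i(\iota_i'\otimes\xi_i+\theta_i'\otimes\eta_i).$$
We have $\delta_H^2=w$. So the $\iota'_i$ and $\theta'_i$ satisfy the same Clifford relations as the $\iota_i$ and $\theta_i$. This Clifford algebra is $\operatorname{End}(\Lambda)$. Hence the $\theta'_i$ give an isomorphism of vector spaces
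$$\Lambda\otimes Y\xrightarrow{\ \sim\ }H,\qquad Y=\bigcap_i\ker\iota_i'.\tag{6}$$

Thus $\operatorname{End}(H)$ is the graded tensor product of the Clifford algebra and $\operatorname{End}(Y)$. On ordered monomials in the Clifford generators, the supercommutators $[\iota_i',-]$ and $[\theta'_i,-]$ delete $\theta'_i$ and $\iota'_i$ respectively, with the usual signs. So $(\operatorname{End}(H)\otimes\mathcal R,[\delta_H,-])$ is a direct sum of Koszul complexes on the variables $\xi_i,\eta_i$. It is exact in positive order.

Suppose the operator is $\delta_H+\delta_j+\cdots$, where $\delta_j$ has order $j\ge2$ and the remaining terms have higher order. Its square is $w$, so $[\delta_H,\delta_j]=0$. Hence $\delta_j=[\delta_H,\gamma]$ for an even $\gamma$ of order $j-1$. Conjugation by $1+\gamma$ removes $\delta_j$. These successive conjugations converge.

We obtain an even $\phi\equiv1 \pmod{\mathfrak m}$ such that $\delta'=\phi\delta\phi^{-1}$ is the direct sum of $c\mapsto\delta_0c\mapsto wc$ and $\delta_H$. From now on $\delta$ again denotes the original operator.

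**Step 4: the exact sequence.** Each degree component of $E\otimes M'$ is finite-dimensional, and $\mathcal R_j$ raises level by $j$. So $\phi$ acts on each component, preserves the filtration, and induces the identity on the associated graded space. The space
$$\ker\delta'=(B\otimes K_0^{(1)})\oplus\ker(\delta_H\mid H\otimes M')$$
is homogeneous for level. It therefore equals $\operatorname{gr}\ker\delta$ as a subspace of $E\otimes M'$.

This subspace is a $G$-submodule of $(\ker\delta_0)\otimes M'$. The equivariant projection to $H\otimes M'$ gives an exact sequence of $G$-modules
$$0\to B\otimes K_0^{(1)}\to\operatorname{gr}\ker\delta\to\ker(\delta_H\mid H\otimes M')\to0.\tag{7}$$

**Step 5: equivariance of (6).** The map $\delta_H$ has an intrinsic description. Lift a class of level $j$ in $H\otimes M'$ to an element $u\in F^j$ with $\delta u\in F^{j+1}$. Then take the class of $\delta u$ in level $j+1$. This is well defined, because $\delta^2=w$ raises level by two. It is unchanged by conjugation by $\phi$, and for $\delta'$ it gives $\delta_H$.

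Hence $\delta_H$ commutes with $G$. By faithfulness, it is an invariant element of $\operatorname{End}(H)\otimes\mathcal R_1$, where $\mathcal R_1=V^{(1)}\oplus (V^*)^{(1)}$. Consequently $Y$ is a submodule, and (6) is a $G$-isomorphism $\Lambda^{(1)}\otimes Y\cong H$. It preserves degree and height, and it identifies $\delta_H$ with $Q_1^{(1)}\otimes 1_Y$.

The weights of $H$ have entries in $[0,2p-2+\varepsilon]$. Both $Y$ and $(\Lambda^N)^{(1)}\otimes Y$ lie in $H$, so the weights of $Y$ have entries in $[0,p-2+\varepsilon]$. For $c>0$, every weight of $(\Lambda^c)^{(1)}\otimes Y$ has an entry at least $p$. Therefore $Y=Y^+\oplus Y^-$, and the even part of (7) is Theorem C. ∎

For the rest of the paper $\varepsilon=0$. Let $X(a,b)$ and $H^+(a,b)$ be the components coming from $\bar S^a\otimes\bar S^b$. Theorem C reads
$$0\to\bigoplus_{a',b'}X(a-pa',b-pb')\otimes K(a',b')^{(1)}\to\operatorname{gr}K(a,b)\to W(a,b)\to0.\tag{8}$$
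The module $W(a,b)$ is killed by $\delta_H$. Since $\delta_H^2=w$,
$$W(a,b)\subset\bigoplus_{a',b'}H^+(a-pa',b-pb')\otimes K(a',b')^{(1)}.\tag{9}$$
Finally, $X(a,b)$ is a quotient of $\bar S^{a+p-1}\otimes\bar S^{b-p+1}$. So
$$X(a,b)\neq0\ \Longrightarrow\ b\ge p-1\ \text{ and }\ a\le(N-1)(p-1).\tag{10}$$

## 4. Composition factors

We decompose $A=\bar S\otimes\bar S$ using tilting modules for $\mathrm{SL}_2$. The method follows the Howe duality arguments of Donkin [D] and Mathieu–Papadopoulo [MP]. For earlier work on composition factors of products of truncated symmetric powers, see [DW, DG].

Let $T(h)$ be the indecomposable tilting $\mathrm{SL}_2$-module of highest weight $h$, and let $\mathsf e$ be the raising operator of $\mathfrak{sl}_2$. We use the following standard facts ([D], [J, II.E]).

* Tensor products and direct summands of tilting modules are tilting.
* For $h\le p-1$, the module $T(h)$ is simple, and $\mathsf e$ acts as one Jordan block of size $h+1$.
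* For $h\ge p-1$, the module $T(h)$ is free over $k[\mathsf e]/(\mathsf e^p)$, and $\operatorname{ch}T(h)/\operatorname{ch}T(p-1)$ is the expression (2).

Let $U=k^2$. Then $A$ is the truncated symmetric algebra $\bar S(V\otimes U)$, so it is a $G\times\mathrm{GL}(U)$-module. The operator $\bar Q$ is $\mathsf e$, and height is the $\mathrm{SL}_2$-weight. The $G$-weight space $A_\alpha$ is $\bigotimes_i\bar S^{\alpha_i}U$. For $0\le j\le p-1$ we have $\bar S^jU\cong\bar S^{2p-2-j}U\cong T(j)$. Hence $A$ is tilting for $\mathrm{SL}_2$.

Only the highest weight vectors of the summands $T(h)$ with $h\le p-2$ contribute to $H^+$. Thus
$$H^+(a,b)=0\quad\text{if }a>b.\tag{11}$$

Let $P(\lambda)$ be the projective cover of $L(\lambda)$ among polynomial $G$-modules, and put $A[\lambda]=\operatorname{Hom}_G(P(\lambda),A)$. This $\mathrm{SL}_2$-module does not change when $N$ increases. Indeed, truncation to fewer variables is exact and sends each $L(\mu)$ to $L(\mu)$ or to zero [G, 6.5].

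**Proposition 4.1.**

1. *If $(u,v)$ is admissible, then $\kappa(u,v)$ is restricted and $A[\kappa(u,v)]\cong T(u-v)$.*
2. *For every other $\lambda$, the module $A[\lambda]$ is zero or is $T(h)$ with $h\le p-2$.*
3. *For restricted $\lambda$ of a given size, the nonzero $A[\lambda]$ are pairwise non-isomorphic.*

*Proof.* Put $\rho=|\lambda|$. We may assume $N>\rho$.

An exact linear functor $\Phi$ from polynomial modules of degree $\rho$ to finite-dimensional vector spaces is represented by a projective module. So if $\Phi(L(\lambda))\ne0$, then $A[\lambda]$ is an $\mathrm{SL}_2$-summand of $\Phi(A)$. Taking $\Phi$ to be a weight space shows that $A[\lambda]$ is tilting. It also shows that $A[\lambda]=0$ unless $\lambda_1\le2p-2$.

*Restricted $\lambda$.* Here $(1^\rho)$ is a weight of $L(\lambda)$ [G, 6.4]. So $P(\lambda)$ is cut out of $V^{\otimes\rho}$ by a primitive idempotent of $k\mathfrak S_\rho$, and distinct $\lambda$ give non-conjugate idempotents. The same idempotent cuts $A[\lambda]$ out of $A_{(1^\rho)}=U^{\otimes\rho}$.

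The map $k\mathfrak S_\rho\to\operatorname{End}_{\mathrm{GL}(U)}(U^{\otimes\rho})$ is surjective [DP]. Hence the nonzero $A[\lambda]$ are indecomposable and pairwise non-isomorphic. This proves (3).

Now let $\lambda=\kappa(u,v)$ with $(u,v)$ admissible. We have
$$\Omega(u)_i-\Omega(u)_{i+1}=\max\{0,\ p-1-|u-i(p-1)|\}.$$
Together with $u-v\ge p-1$, this shows that $\lambda$ is restricted.

The highest weight of $\bar S^u\otimes\bar S^v$ is $\lambda$, so $L(\lambda)$ occurs in that module. Choose $i\geq 1$ with $v\le i(p-1)\le u$. The first $i$ parts of $\lambda$ sum to $i(p-1)+v$. For $j>0$, the first $i$ entries of any weight of $\bar S^{u+j}\otimes\bar S^{v-j}$ sum to at most $i(p-1)+v-j$. So $L(\lambda)$ does not occur there, and $A[\lambda]$ has highest weight $u-v$. This proves (1).

Part (1) accounts for every $T(h)$ with $p-1\le h\le\rho$ and $h\equiv\rho \pmod 2$. So (3) implies (2) for restricted $\lambda$.

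*Non-restricted $\lambda$.* We may assume $\lambda_1\le2p-2$. Then $\lambda=\lambda^0+p(1^c)$ with $c\ge1$ and $\lambda_1^0\le p-2$, and
$$L(\lambda)=L(\lambda^0)\otimes(\Lambda^c)^{(1)}.$$
Put $\lambda^-=\lambda^0+p(1^{c-1})$. The part of $L(\lambda)$ with last weight entry $p$ is the $\mathrm{GL}_{N-1}$-module $L(\lambda^-)$.

Let $\Phi$ take the part with last entry $p$ and then apply $\operatorname{Hom}_{\mathrm{GL}_{N-1}}(P(\lambda^-),-)$. We find that $A[\lambda]$ is a summand of
$$A[\lambda^-]\otimes\bar S^pU=A[\lambda^-]\otimes T(p-2).$$
By induction on $c$, we may assume $A[\lambda^-]=T(h)$ with $h\le p-2$. If $p=2$, the tensor product is $T(0)$, and we are done.

Let $p$ be odd. By the Clebsch–Gordan rule for characters, the summands of $T(h)\otimes T(p-2)$ are distinct modules $T(j)$ with
$$p-2-h\le j\le p-2+h,\qquad j\equiv p-h\pmod2.\tag{12}$$

The Casimir element $\sum e_{ij}e_{ji}-N\sum e_{ii}$ of $\mathfrak{gl}(V)$ acts on $L(\lambda)$ by the scalar
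$$C(\lambda)=\sum_i\lambda_i(\lambda_i+1-2i).$$
In coordinates $x_{is}$ on $V\otimes U$, it acts on $A$ as $\sum x_{is}x_{js'}\partial_{js}\partial_{is'}$. The analogous element of $\mathfrak{gl}(U)$ acts by the same operator. So if $T(j)$ is a summand of $A[\lambda]$, comparing eigenvalues gives
$$2C(\lambda)\equiv(j+1)^2+\rho^2-4\rho-1\pmod p.$$
The same relation holds for $\lambda^-$ and $h$. Since $\lambda\equiv\lambda^-\pmod p$, we get $j+1\equiv\pm(h+1)\pmod p$. The only solution satisfying (12) is $j=p-2-h$. This proves (2). ∎

Apply the exact functor $\operatorname{Hom}_G(P(\lambda),-)$ to $X=\mathsf e^{p-1}A$. Proposition 4.1 gives
$$[X(a,b)]=\sum_{\substack{(u,v)\text{ admissible}\\u+v=a+b}}\tau(u-v,\ b-a+1-p)\,[L(\kappa(u,v))].\tag{13}$$

**Lemma 4.2.** *If $0\le a\le b\le p-2$, then $K(a,b)=L(b,a)$.*

*Proof.* In this range $K(a,b)$ is the kernel of $\mathsf e$ on $\bar S^a\otimes\bar S^b$. By Lemma 2.2, any composition factor $L(\lambda)$ has $\lambda_1\le p-2$. So $\lambda$ is restricted, and $A[\lambda]=T(h)$ with $h\le p-2$. The multiplicity of $L(\lambda)$ is $1$ if $h=b-a$, and $0$ otherwise. By Proposition 4.1(3), the module has length at most one. Now use (4) and Theorem A. ∎

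**Lemma 4.3.** *If $a>b$ and $b\le p^2-2$, then $W(a,b)=0$.*

*Proof.* Consider a nonzero summand of (9), and put $(a_0,b_0)=(a-pa',b-pb')$. By (11) we have $a_0\le b_0$, so $a'>b'$. By (5) this forces $b'=p-1$, and then $b_0\le p-2$.

It follows that $H^+(a_0,b_0)$ is a subquotient of $K(a_0,b_0)$. By Lemma 2.2 its weights have entries less than $p$, so it lies in $Y$.

Every $u\in W(a,b)$ thus lies in $Y\otimes\bigoplus_{a'\ge p}(D^{a'}\otimes S^{p-1})^{(1)}$. On this space $\delta_H=\sum\theta'_i\otimes\eta_i$. By (6), the equation $\delta_Hu=0$ gives $\eta_iu=0$ for all $i$. Since $a'>0$, this forces $u=0$. ∎

**Proof of Theorem D.** By Steinberg's tensor product theorem, $L(\lambda^0)\otimes L(\mu)^{(1)}=L(\lambda^0+p\mu)$ for restricted $\lambda^0$.

The weights of $Y^\pm$ have entries at most $p-2$. So every composition factor $L(\lambda^0+p\mu)$ of $W(a,b)$ has $\lambda_1^0\le p-2$. Part (2) now follows from (8) and (13).

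In part (1), we have $W(a,b)=0$ by Lemma 4.3. By (10), only terms with $b'\le p-2$ occur in (8). These are evaluated by (5), Lemma 4.2 and (13). The resulting highest weights are distinct, because $\kappa(u,v)$ determines $u+v$ and, by Proposition 4.1(1), also $u-v$. ∎

## 5. Proof of Theorem B

Now $r=N-1\ge3$. If $K(a,b)$ is simple, then the module $J$ of Lemma 2.2 is simple, by Theorem A and Levi restriction. All weights of $J$ then have the same pattern.

### 5.1 The case $a\le b$

Here $J=D^aV'$. By $(*)$, simplicity forces $a<p$.

If $a<p$, the cokernel of $\omega:D^a\otimes S^b\to D^{a-1}\otimes S^{b+1}$ is $K(b+1,a-1)^\circ$, which vanishes by (5). So $K(a,b)$ has the character of $\nabla(b,a)$, and one is simple exactly when the other is. This proves part (1).

### 5.2 Necessity of (B1) and (B2)

Let $a>b$, and suppose $K(a,b)$ is simple. Then $g\ge0$ by (4), and $q\ge p$ by (1). Put
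$$s=a-(t-1)q=r(q-1)-g.$$
Since $a\ge tq$, we have $s\geq q$. By (3), $(t-1)q\mathbf e_1+\beta$ is a weight of $J$ for every $\beta\in[0,q-1]^r$ of size $s$.

*Suppose $t\ge2$ and $g\ge q$.* Then $J$ also has a weight $(t-2)q\mathbf e_1+\beta'$, with $\beta'\in[0,q-1]^r$ of size $s+q$. Its pattern is different, a contradiction.

*Suppose $q>p$ and $g\ge p$.* Write $\beta=\beta^0+p\beta^1$ with $\beta^0\in[0,p-1]^r$. The size $i=|\beta^1|$ can be any integer satisfying
$$0\le i\le r(q/p-1),\qquad 0\le s-pi\le r(p-1).$$
Take $i=\min\{\lfloor s/p\rfloor,\ r(q/p-1)\}$, which is at least $1$. Then
$$0\le s-pi\le\max\{p-1,\ r(p-1)-g\}\le r(p-1)-p.$$
So both $i$ and $i-1$ occur. They give different patterns, again a contradiction.

Thus $g\ge p$ forces $q=p$ and $t=1$. This is (B1).

Condition (B2) is automatic if $q=p$. Let $q>p$, so that $g<p$. Then $\sigma_j=r(p^j-1)-g$ for $1\le j\le e$, and $\sigma_{e+1}=a$. Hence
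$$\nu(a)=(tq-1,\,q-1,\dots,q-1,\,q-1-g).$$
By Theorem A, $K(a,b)=L(b,\nu(a))$. By Levi restriction and Steinberg's theorem, its part with last weight entry $q-1-g$ is the $\mathrm{GL}_{N-1}$-module
$$\det{}^{q-1}\otimes L(f)\otimes L(t-1,t-1)^{(e)}.\tag{14}$$

By (4) and Theorem A, $K(a,tq-1)$ contains a nonzero vector $u$ of weight $(tq-1,\nu(a))$. Suppose $f\ge p$, and put $\gamma=(f-p,p-1,1,0,\dots,0)$. Then $x^\gamma u$ is a nonzero vector of $K(a,b)$. It lies in (14), because $N\ge4$.

So $\gamma$ is congruent modulo $q$ to a weight of $L(f)$. Since $f<q$, it is itself a weight of $L(f)$. This contradicts $(*)$, and (B2) follows.

### 5.3 Condition (B3), and sufficiency

Assume $a>b$, (B1) and (B2). We prove by induction on $q\geq p$ that $K(a,b)$ is simple if and only if (B3) holds. Put $q'=q/p$ and
$$a_1=(t-1)q'+(N-1)(q'-1),\qquad b_1=tq'-1,$$
$$a_0=a-pa_1=(N-1)(p-1)-g,\qquad b_0=b-pb_1=p-1+f.$$
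The module $X(a_0,b_0)\otimes K(a_1,b_1)^{(1)}$ is one of the summands in (8).

**The module $K(a_1,b_1)$ is simple.** If $q=p$, then $a_1=b_1=t-1$, and Lemma 4.2 applies. If $q>p$, then $a_1>b_1$ and the pair $(a_1,b_1)$ has $f=g=0$, so the induction hypothesis applies.

**The module $X(a_0,b_0)$ is simple if (B3) holds, and has length two otherwise.** First, $a_0\ge f$. For $q=p$ this follows from $a_0-b_0=a-b>0$. For $q>p$ it follows from $f,g<p$.

In (13), write $u=a_0+p-1+j$ and $v=f-j$, and put $h=u-v$. The conditions $v\ge0$ and $u\le N(p-1)$ say that $j\le\min(f,g)$. In particular $j<p$. Since (2) is symmetric under $z\mapsto z^{-1}$, the multiplicity of $L(\kappa(u,v))$ is
$$\tau(h,a_0-f)=\tau(h,\ h+1-p-2j).$$

The top term of (2) is $z^{h+1-p}$. The only other term of exponent greater than $h+1-3p$ is $z^{h+1-p-2c_0}$, and it is present exactly when $c_0\ne0$. So the multiplicity is zero for $j<0$ and one for $j=0$. For $1\le j\le\min(f,g)$, it is one if $j\equiv h+1\pmod p$, and zero otherwise.

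Since $h+1\equiv a-b-1+2j \pmod p$, this congruence says that $p\mid a-b-1+j$. At most one $j$ in the range satisfies it. This proves the claim.

In particular, $K(a,b)$ is not simple if (B3) fails. Assume now that (B3) holds. Then $X(a_0,b_0)\otimes K(a_1,b_1)^{(1)}$ is simple by Steinberg's theorem. It remains to show that everything else in (8) vanishes.

**The other summands vanish.** Suppose $X(a-pa',b-pb')\otimes K(a',b')^{(1)}\ne0$. By (10), we have $b'\le b_1$ and $p(a_1-a')\le g$. Either $g<p$, or $tq=p$ and $a_1=0$. In both cases $a'\ge a_1$.

The bound in (4) equals $a_1$ for $b'=b_1$, and it is smaller for $b'<b_1$. Hence $(a',b')=(a_1,b_1)$.

**The module $W(a,b)$ vanishes.** If $q=p$, then $b\le p^2-2$, and Lemma 4.3 applies.

Let $q>p$, and suppose (9) has a nonzero summand. Then $b'\le tq'$, so $b'+1<q$. Applying (1) and (4) to $(a',b')$ gives $a'-b'\le(N-2)(q'-1)$. By (11), we have $a-b\le p(a'-b')$. Combining these with (1) for $(a,b)$ gives
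$$f+g\ge(N-2)(p-1).$$
Since $f,g<p$, this forces $N=4$ and $f=g=p-1$. But then $a-b=2(q-p)$, so (B3) fails for $j=1$. This contradiction completes the proof. ∎

### 5.4 Proof of the Corollary

For $n=0$ the module is zero. For $n\geq1$ take $a=n$ and $b=n-1$. By (1),
$$f+g=(N-2)(q-1)-1.$$
So $g\ge0$ exactly when $q\ge p$. Condition (B3) follows from (B2), because $a-b-1=0$. The case $tq=p$ gives $p\le n\le2p-1$.

If $tq>p$, simplicity is equivalent to $f,g<p$. This requires $(N-2)(q-1)\le2p-1$, so $q=p$. Then $t\ge2$, which gives $p\ge3$ and hence $N=4$. Finally, $g=2p-3-f$ is less than $p$ exactly when $f\in\{p-2,p-1\}$. ∎
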